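\documentclass{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\colen}{colen}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Calo}{\mathcal{O}}
\newcommand{\Calf}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

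\title[Points on non-hypersurface singularities]{Hilbert schemes of points on non-hypersurface surface singularities are reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal quasi-projective complex surface. Jelisiejew has asked whether $\Hilb^dX$ must be reducible for some $d$ when $X$ has a singularity that is not du Val. This was known for certain cones, for some other singularities of embedding dimension at least four, and for hypersurface points of multiplicity at least five. We prove it for every singularity that is not a hypersurface, and for all $d\geqslant 21$. In particular, a surface with rational singularities has only du Val points if and only if $\Hilb^8X$ is irreducible. We also show that the number of components of $\Hilb^dX$ grows at least like $\sqrt d$, unless all points of $X$ are complete intersections of multiplicity at most four. We do not decide the question for hypersurfaces of multiplicity at most four.
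\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral quasi-projective variety over $\C$, and let $\Hilb^dX$ be the Hilbert scheme of its zero-dimensional subschemes of length $d$. This scheme is irreducible exactly when all such subschemes are limits of $d$ distinct points of $X$. How this property depends on the singularities of $X$ is a classical question.

For curves the answer is known: all the Hilbert schemes are irreducible if and only if the singularities are planar \cite{AIK,Rego}. In dimension at least three, $\Hilb^dX$ is reducible for large $d$ even when $X$ is smooth \cite{Iar72}. This leaves surfaces. Irreducibility was proven by Fogarty for smooth surfaces \cite{Fog} and by Zheng for surfaces with du Val singularities \cite{Zheng}, see also \cite{CGGS,CY}. Jelisiejew asks about the converse.

\begin{problem}[{\cite[Problem XII]{Jel}}]\label{problem}
Let $X$ be a normal surface having a singular point that is not du Val. Is $\Hilb^dX$ reducible for some $d$?
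\end{problem}

The answer is positive for cones over curves of degree at least five \cite{MRPL} and for the cone over the twisted cubic \cite{Zheng}. Graffeo and Lella recently settled hypersurface points of multiplicity at least five, for $d\geqslant22$ \cite[Theorem C]{GL}. They also give examples of higher embedding dimension \cite[Section 5]{GL}. Like Zheng's, these examples come from a non-smoothable algebra of length $8$ found by Iarrobino and Emsalem \cite{IE}.

In this paper we treat all singularities of embedding dimension at least four, normal or not.

\begin{theoremA}[Theorems \ref{thm:reducible} and \ref{thm:uniform}]
Let $X$ be an integral surface, and let $p\in X$ be a point of embedding dimension at least four. Then $\Hilb^dX$ is reducible for all large $d$. If $X$ is Cohen--Macaulay at $p$, for instance if $X$ is normal, it is reducible for all $d\geqslant21$.
\end{theoremA}

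So for surfaces, as for curves, irreducibility forces hypersurface singularities. This solves Problem \ref{problem} for all rational singularities (Corollary \ref{cor:rational}), and hence for all quotient singularities. Our second result shows that in most cases there are many components.

\begin{theoremB}[Theorem \ref{thm:growth}]
Let $X$ be an integral surface with a point that is not a complete intersection of multiplicity at most four. Then there is a constant $c>0$ such that $\Hilb^dX$ has at least $c\sqrt d$ irreducible components for every $d$.
\end{theoremB}

The main tool is an obstruction that depends on the surface, and not only on the algebra $\Calo_Z$. If $Z$ is a limit of distinct points of $X$, then semicontinuity gives
\begin{equation}\label{eq:obstruction}
\len(\omega_X\otimes\Calo_Z)\geqslant\len\Calo_Z,
\end{equation}
where $\omega_X$ is the dualising sheaf. At every Cohen--Macaulay point that is not Gorenstein, we write down subschemes violating \eqref{eq:obstruction} by an arbitrarily large amount.

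Our results do not answer Problem \ref{problem} in full. Together with \cite[Theorem C]{GL}, they reduce it to hypersurface singularities of multiplicity $2$, $3$ and $4$, about which we prove nothing.

\subsection*{Plan of the paper}
In Section \ref{sec:prelim} we fix the notation and explain how the failure of \eqref{eq:obstruction} counts components. In Section \ref{sec:main} we construct the subschemes, and we deduce Theorem B and the first part of Theorem A. The bound $d\geqslant21$ is proven in Section \ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an integral quasi-projective surface over $\C$. Given a closed point $p\in X$, we write $(O,\mm)$ for the completion of $\Calo_{X,p}$. We identify the $\mm$-primary ideals $I\subset O$ with the subschemes of $X$ supported at $p$, and we put $\colen I=\len O/I$. A \emph{parameter ideal} is an $\mm$-primary ideal with two generators. Our reference for commutative algebra is \cite{BH}.

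The sets of $d$ distinct smooth points form an irreducible open subset of $\Hilb^dX$ of dimension $2d$. Its closure is the \emph{smoothable component}. Hence $\Hilb^dX$ is reducible as soon as it contains a family of non-reduced subschemes of dimension at least $2d$.

\begin{lemma}\label{lem:add}
Let $V$ be an irreducible component of $\Hilb^dX$. Let $V^+$ be the closure of the locus of disjoint unions $Z\sqcup\{q\}$, with $[Z]\in V$ and $q\in X$. Then $V^+$ is an irreducible component of $\Hilb^{d+1}X$ of dimension $\dim V+2$. In particular, if $\Hilb^dX$ is reducible, so is $\Hilb^{d+1}X$.
\end{lemma}

\begin{proof}
Disjoint union defines an \'etale morphism from an open subset of $\Hilb^dX\times X$ to $\Hilb^{d+1}X$. It sends the generic point of $V\times X$ to the generic point of a component of the same dimension. If the general member of $V^+$ consists of distinct smooth points, the same holds for $V$. So $V^+$ is the smoothable component only if $V$ is.
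\end{proof}

\begin{definition}
Let $\Calf$ be a coherent sheaf of rank one on $X$. The \emph{defect} of a zero-dimensional subscheme $Z\subset X$ with respect to $\Calf$ is
\[
\delta_\Calf(Z)=\len(\Calf\otimes\Calo_Z)-\len\Calo_Z.
\]
\end{definition}

The first term is the fibre dimension at $[Z]$ of a coherent sheaf on $\Hilb^dX$, obtained by pulling $\Calf$ back to the universal subscheme and pushing it forward. Thus the defect is upper semicontinuous. We denote by $\delta_\Calf(V)$ its general value on a component $V$, which is also its minimum on $V$. Since $\Calf$ is invertible at a general point of $X$, we have $\delta_\Calf(V^+)=\delta_\Calf(V)$.

\begin{lemma}\label{lem:count}
Suppose that $X$ has a subscheme of length $d_0$ and defect at most $-k$, where $k\geqslant0$. Then $\Hilb^dX$ has at least $k+1$ irreducible components for every $d\geqslant d_0$.
\end{lemma}

\begin{proof}
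Let $m(d)$ be the minimum of $\delta_\Calf$ on $\Hilb^dX$, so that $m(0)=0$ and $m(d_0)\leqslant-k$. A subscheme $Z$ of length $d\geqslant1$ contains a subscheme $Z'$ of length $d-1$, and $\Calf\otimes\Calo_{Z'}$ is a quotient of $\Calf\otimes\Calo_Z$. Therefore $\delta_\Calf(Z')\leqslant\delta_\Calf(Z)+1$, which gives
\[
m(d)\geqslant m(d-1)-1.
\]
It follows that each of the integers $0,-1,\ldots,-k$ equals $m(d')$ for some $d'\leqslant d_0$. By semicontinuity, $m(d')$ is the defect of a component of $\Hilb^{d'}X$. By Lemma \ref{lem:add}, it is then the defect of a component of $\Hilb^dX$ for every $d\geqslant d'$.
\end{proof}

We shall use the following example of Iarrobino and Emsalem.

\begin{theorem}[{\cite{IE}, \cite[Proposition 5.1]{CEVV}}]\label{thm:IE}
The ideal
\[
J_0=(x,y)^2+(z,w)^2+(xz+yw)\subset\C[x,y,z,w]
\]
has colength $8$, and $[J_0]$ is not in the closure of the locus of reduced subschemes in $\Hilb^8\A^4$.
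\end{theorem}

Finally, we fix the notation for a point $p$ of embedding dimension four. We write $O=Q/P$, where $Q=\C[[x,y,z,w]]$ has maximal ideal $\nn$ and $P\subset\nn^2$. We regard
\[
P_2=(P+\nn^3)/\nn^3
\]
as a vector space of quadratic forms.

\section{Main results}\label{sec:main}

We begin with the construction on which the paper rests.

\begin{theorem}\label{thm:ideals}
Let $p\in X$ be a Cohen--Macaulay point of type $t\geqslant2$. Let $\qq=(a,b)\subset O$ be a parameter ideal of colength $g$, and let $u_1,\ldots,u_\mu\in O$ lift minimal generators of $\mm/\qq$. For $k\geqslant1$, put $s=\mu k$ and
\[
I_k=\qq^s+(f_0,\ldots,f_{k-1}),\qquad
f_j=\sum_{i=1}^{\mu}u_i\,a^{s-j\mu-i}\,b^{j\mu+i-1}.
\]
Then
\[
\colen I_k=g\binom{\mu k}{2}+k\big((\mu-1)g+t\big)
\qquad\text{and}\qquad
\delta_{\omega_X}(I_k)\leqslant-k(t-1).
\]
\end{theorem}

\begin{proof}
Put $G=O/\qq$, and let $\omega$ be the completed stalk of $\omega_X$ at $p$. It is the canonical module of $O$, so $\omega_G=\omega/\qq\omega$ is the canonical module of $G$ \cite[Section 3.3]{BH}. Both $G$ and $\omega_G$ have length $g$. Their socles have lengths $t$ and $1$, respectively.

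Consider the $G$-module
\[
M=\coker\big(G\xrightarrow{\ (u_1,\ldots,u_\mu)\ }G^\mu\big).
\]
The kernel of the displayed map is the socle of $G$. After tensoring with $\omega$, the kernel is the socle of $\omega_G$. Hence
\begin{equation}\label{eq:M}
\len M=(\mu-1)g+t,\qquad \len(\omega\otimes M)=(\mu-1)g+1.
\end{equation}

The sequence $a,b$ is regular on $O$ and on $\omega$. So the monomials of degree $i$ in $a,b$ give isomorphisms $\qq^i/\qq^{i+1}\simeq G^{i+1}$ and $\qq^i\omega/\qq^{i+1}\omega\simeq\omega_G^{i+1}$. In particular,
\begin{equation}\label{eq:powers}
\len O/\qq^{s-1}=\len\omega/\qq^{s-1}\omega=g\binom s2.
\end{equation}
The $s$ monomials of degree $s-1$ are divided into $k$ blocks of size $\mu$, and $f_j$ is the vector $(u_1,\ldots,u_\mu)$ placed in the $j$-th block. Thus $\qq^{s-1}/I_k\simeq M^k$, and there is an exact sequence
\[
0\longrightarrow M^k\longrightarrow O/I_k\longrightarrow O/\qq^{s-1}\longrightarrow0.
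\]
With \eqref{eq:M} and \eqref{eq:powers}, this gives the colength. Tensoring with $\omega$ is right exact, so
\[
\len\omega/I_k\omega\leqslant g\binom s2+k\big((\mu-1)g+1\big)=\colen I_k-k(t-1).\qedhere
\]
\end{proof}

\begin{example}\label{ex:triple}
Let $p$ be a Cohen--Macaulay point of embedding dimension four and multiplicity three, such as the vertex of the cone over the twisted cubic. For a minimal reduction $\qq$ of $\mm$, the algebra $G$ has length $3$ and embedding dimension at least two. So $G\simeq\C[u_1,u_2]/(u_1,u_2)^2$, and $\mu=t=2$. By Theorem \ref{thm:ideals} and Lemma \ref{lem:count}, $\Hilb^dX$ has at least $k+1$ components for $d\geqslant6k^2+2k$. The first ideal of the series is
\[
I_1=(a,b)^2+(au_1+bu_2),
\]
of colength $8$.
\end{example}

At points that are not Cohen--Macaulay, powers of a parameter ideal are enough.

\begin{proposition}\label{prop:nonCM}
Suppose that $X$ is not Cohen--Macaulay at $p$. Then there are a coherent sheaf $\Calf$ of rank one and a parameter ideal $\qq\subset O$ such that $\delta_\Calf(\qq^k)\leqslant-k$ for all $k\geqslant1$.
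\end{proposition}

\begin{proof}
Let $\Calf$ be the direct image of the structure sheaf of $X\smallsetminus\{p\}$. It is coherent, being contained in the structure sheaf of the normalisation. Its completed stalk $O'\supset O$ has depth two, and $O'/O\simeq H^1_\mm(O)$ has finite length $\lambda>0$.

Choose a parameter ideal $\qq$ with $\qq O'\subset O$. Then $\qq^{k+1}O'\subset\qq^k$. The generators of $\qq$ form a regular sequence on $O'$, so
\[
\qq^kO'/\qq^{k+1}O'\simeq(O'/\qq O')^{k+1}.
\]
Under this isomorphism the image of $\qq^k$ is $(O/\qq O')^{k+1}$. Therefore $\qq^kO'/\qq^k$ has length $(k+1)\lambda$. Computing the length of $O'/\qq^k$ in two ways, we find
\[
\len O'/\qq^kO'+(k+1)\lambda=\lambda+\len O/\qq^k.
\]
This says that $\delta_\Calf(\qq^k)=-k\lambda$.
\end{proof}

\begin{theorem}\label{thm:growth}
Suppose that some point $p\in X$ is not a complete intersection of multiplicity at most four. Then there is $c>0$ such that $\Hilb^dX$ has at least $c\sqrt d$ irreducible components for every $d$.
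\end{theorem}

\begin{proof}
It is enough to consider large $d$. Suppose first that $p$ is not Gorenstein. Theorem \ref{thm:ideals} or Proposition \ref{prop:nonCM} gives, for every $k\geqslant1$, a subscheme of defect at most $-k$ and of length at most $Ck^2$, with $C$ independent of $k$. The claim follows from Lemma \ref{lem:count}.

Now let $p$ be Gorenstein of multiplicity $e$. If $e\leqslant4$, the quotient of $O$ by a minimal reduction of $\mm$ is a Gorenstein algebra of length at most four, so its embedding dimension is at most two. Then $O$ is Gorenstein of codimension at most two, hence a complete intersection. We may therefore assume $e\geqslant5$.

Put $\varepsilon(d)=\dim\Hilb^dX-2d$. By Lemma \ref{lem:add}, this function is non-decreasing, and each value $\varepsilon(d')$ with $d'\leqslant d$ equals $\dim V-2d$ for some component $V$ of $\Hilb^dX$. So it suffices to prove that
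\begin{equation}\label{eq:excess}
\varepsilon(d)\geqslant d/3\ \text{ for large }d,\qquad\quad
\varepsilon(d)-\varepsilon(d-1)\leqslant C'\sqrt d\ \text{ for all }d\geqslant1,
\end{equation}
for some constant $C'$.

The first inequality is Iarrobino's count \cite{Iar72}. The space $\mm^j/\mm^{j+1}$ has dimension $h_j\sim ej$, and each of its subspaces defines an ideal. The subspaces of dimension $\lfloor h_j/2\rfloor$ form a family of dimension $\lfloor h_j^2/4\rfloor\sim e^2j^2/4$, and the corresponding ideals have colength $d_j\sim ej^2/2$. Since $d_{j+1}/d_j\to1$, we get
\[
\liminf_{d\to\infty}\frac{\varepsilon(d)}{d}\geqslant\frac e2-2\geqslant\frac12.
\]

For the second inequality, cover $X$ by finitely many affine open sets. By Noether normalisation there is an $r$ such that each coordinate ring is a quotient of $\C[y,z]^r$ as a $\C[y,z]$-module. An ideal of colength at most $d$ pulls back to a submodule of the same colength. Its initial submodule is a direct sum of $r$ monomial ideals, of colengths $n_i$ with $\sum n_i\leqslant d$. A monomial ideal of colength $n_i$ in two variables has at most $1+\sqrt{2n_i}$ minimal generators. So the original ideal is generated by at most $\nu=r+\sqrt{2rd}$ elements.

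Every subscheme $Z$ of length $d$ contains some $Z'$ of length $d-1$. Given $Z'$, the scheme $Z$ is determined by a point $q\in X$ and a hyperplane in the fibre at $q$ of the ideal sheaf of $Z'$. Hence
\[
\dim\Hilb^dX\leqslant\dim\Hilb^{d-1}X+2+(\nu-1),
\]
which completes the proof of \eqref{eq:excess}.
\end{proof}

Among the singularities that are not hypersurfaces, Theorem \ref{thm:growth} misses only the complete intersections of two equations of order two. They are covered by the next lemma.

\begin{lemma}\label{lem:eight}
Let $p\in X$ have embedding dimension four, and suppose that $\dim P_2\leqslant2$. Then $\Hilb^8X$ is reducible.
\end{lemma}

\begin{proof}
Evaluation at two suitable linearly independent vectors is injective on $P_2$. So we can choose coordinates in which setting $x=y=0$ embeds $P_2$ in $\C[z,w]_2$. Enlarge $P_2$ to a space of quadrics $N$ that maps isomorphically onto $\C[z,w]_2$. For $\tau\in\C$, put
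\[
J_\tau=\big(q(\tau x,\tau y,z,w)\ :\ q\in N\big)+(x,y)^2+(xz+yw)+(x,y,z,w)^3.
\]
For $\tau=0$ this is the ideal of Theorem \ref{thm:IE}. The seven quadrics remain independent for $\tau$ near $0$, so they define a flat family of colength $8$ there. Hence, for some $\tau\neq0$, the point $[J_\tau]$ is not a limit of reduced subschemes of $\A^4$.

Undoing the rescaling of $x$ and $y$ turns $J_\tau$ into an ideal containing $P_2$ and $\nn^3$, hence $P$. It defines a subscheme $Z\subset X$ of length $8$. Suppose that $Z$ were a limit of reduced subschemes of $X$. Lifting the four generators of $\Calo_Z$ would embed that family in $\A^4$ near its special fibre, a contradiction.
\end{proof}

\begin{theorem}\label{thm:reducible}
If $X$ has a point of embedding dimension at least four, then $\Hilb^dX$ is reducible for all large $d$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:growth}, we may assume that the point is a complete intersection of multiplicity at most four. A complete intersection of embedding codimension $h$ has multiplicity at least $2^h$. So the embedding dimension is four, and $P$ has two generators. Lemmas \ref{lem:eight} and \ref{lem:add} give the result.
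\end{proof}

\begin{corollary}\label{cor:rational}
Let $X$ be a surface with rational singularities. The following are equivalent:
\begin{enumerate}
\item all singular points of $X$ are du Val;
\item $\Hilb^dX$ is irreducible for every $d$;
\item $\Hilb^8X$ is irreducible;
\item the number of irreducible components of $\Hilb^dX$ is bounded independently of $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Zheng's theorem \cite{Zheng}, and $(2)$ implies $(3)$ and $(4)$.

Suppose that $p$ is a rational singularity that is not du Val. It has multiplicity $e\geqslant3$ and embedding dimension $e+1$ \cite{Artin}. Since $e<2^{e-1}$, it is not a complete intersection, and $(4)$ fails by Theorem \ref{thm:growth}. If $e=3$, then $(3)$ fails by Example \ref{ex:triple}. If $e\geqslant4$, the subschemes of length two supported at $p$ form a projective space of dimension $e\geqslant4$. So $\Hilb^2X$ is reducible, and $(3)$ fails by Lemma \ref{lem:add}.
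\end{proof}

\subsection{Comments}
The module $M$ in the proof of Theorem \ref{thm:ideals} is the transpose of the residue field of $G$, in the sense of Auslander and Bridger \cite{AB}. This explains the sign of the defect. If a $G$-module $N$ is presented by a matrix $\psi$, then duality gives
\[
\len(\omega_G\otimes N)-\len N=\operatorname{rank}_\C\psi-\operatorname{rank}_\C\psi^{\mathsf T},
\]
where the transpose is taken over $G$. The left-hand side equals $t-1$ for the residue field, and transposition changes its sign. The powers of $\qq$ serve only to turn $M^k$ into a cyclic module.

The dualising sheaf was used earlier by Kass \cite{Kass} to exhibit a non-smoothable component of the compactified Jacobian of a non-Gorenstein curve. At a Gorenstein point $\omega_X$ is invertible, so \eqref{eq:obstruction} is an equality and says nothing about hypersurfaces. We also do not know whether Theorem \ref{thm:growth} holds for all complete intersections of two equations of order two.

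\section{A uniform bound at Cohen--Macaulay points}\label{sec:bound}

The colength of the ideals in Theorem \ref{thm:ideals} grows with the multiplicity of $p$. We now remove this dependence. The dimension count in the last step of the proof is a weighted version of the one for 2-step ideals in \cite{GGGL,GL}.

\begin{theorem}\label{thm:uniform}
Let $p\in X$ be a Cohen--Macaulay point of embedding dimension at least four. Then $\Hilb^dX$ is reducible for all $d\geqslant21$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:add}, it is enough to find one $d\leqslant21$ for which $\Hilb^dX$ is reducible. If the embedding dimension is at least five, then $d=2$ works, as in the proof of Corollary \ref{cor:rational}. So let $O=Q/P$ have embedding dimension four.

By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, $P$ is generated by the maximal minors of a $t\times(t+1)$ matrix $\varphi$ with entries in $\nn$, where $t$ is the type of $O$. If $\dim P_2\leqslant2$, Lemma \ref{lem:eight} applies. This includes the case $t=1$, where $P$ has two generators, and the case $t\geqslant3$, where $P\subset\nn^3$. We may thus assume that $t=2$, and that the three minors of the linear part $\Phi$ of $\varphi$ are linearly independent.

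Suppose that $a,b$ are independent linear forms such that $O/(a,b)$ has finite length $g$. Theorem \ref{thm:ideals}, with $\mu=t=2$ and $k=1$, and Lemma \ref{lem:count} show that
\begin{equation}\label{eq:2g}
\Hilb^{2g+2}X\ \text{ is reducible}.
\end{equation}

\smallskip
\noindent\emph{Step 1: the minors of $\Phi$ have no common factor.}
Then they generate an ideal of height two. It defines a graded Cohen--Macaulay ring with Hilbert series $(1+2T)/(1-T)^2$. Modulo two general linear forms this ring has length $3$. So $g\leqslant3$, and \eqref{eq:2g} gives $d\leqslant8$.

\smallskip
\noindent\emph{Step 2: a normal form in the remaining case.}
Now the signed minors of $\Phi$ are the products of one linear form with three independent linear forms $\ell_1,\ell_2,\ell_3$. The rows of $\Phi$ are two independent linear syzygies of $(\ell_1,\ell_2,\ell_3)$, so they are constant combinations of the Koszul syzygies. After constant column operations, and the corresponding change of the $\ell_i$, the rows are $(\ell_3,0,-\ell_1)$ and $(0,\ell_3,-\ell_2)$. Hence there are coordinates on $Q$ in which
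\[
\varphi=\big(\,w\,\mathrm{Id}+B\ \big|\ v\,\big),\qquad v=\binom yz,
\]
where $B$ is a $2\times2$ matrix with entries in $\nn^2$. The ideal $P$ is generated by
\begin{equation}\label{eq:generators}
\text{the two entries of }\ wv+(\adj B)v,\qquad\text{and}\qquad w^2+w\operatorname{tr}B+\det B.
\end{equation}
Let $B_2$ be the quadratic part of $B|_{w=0}$, and consider the quartic form
\[
\Delta=\det\big(\,v\ \big|\ (\adj B_2)v\,\big)\in\C[x,y,z].
\]

\smallskip
\noindent\emph{Step 3: the case $\Delta\neq0$.}
Choose a vector in $\C^3$ at which $\Delta$ does not vanish, and independent linear forms $a,b\in\C[x,y,z]$ vanishing at it. Write $Q/(a,b)=\C[[\sigma,w]]$, and give $\sigma$ and $w$ the weights $1$ and $2$. By the choice of the vector, the initial forms of the first two generators in \eqref{eq:generators} span $\langle\sigma w,\sigma^3\rangle$. The initial form of the third is congruent to $w^2$ modulo $(\sigma w,\sigma^3)$. The ideal $(\sigma w,\sigma^3,w^2)$ has colength $4$. So $g\leqslant4$, and \eqref{eq:2g} gives $d\leqslant10$.

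\smallskip
\noindent\emph{Step 4: the case $\Delta=0$.}
Here $(\adj B_2)v=hv$ for a quadric $h\in\C[x,y,z]$. Taking $w+h$ as the new coordinate $w$ replaces $B_2$ by $B_2-h\,\mathrm{Id}$. So we may assume $(\adj B_2)v=0$, and then also $\det B_2=0$.

Give $x,y,z,w$ the weights $1,1,1,3$, and let $F^i\subset Q$ be the ideal generated by the monomials of weight at least $i$. The third generator in \eqref{eq:generators} lies in $F^5$. Modulo $F^5$, the first two are
\[
wy+q_1,\qquad wz+q_2,\qquad\text{with }q_1,q_2\in\C[x,y,z]_4.
\]
The numbers of monomials of weights $0,\ldots,4$ are $1,3,6,11,18$. Therefore $P\subset F^3$, the algebra $Q/F^3$ has length $10$, and the module
\[
W=F^3/(F^5+P)
\]
has length $11+18-2=27$.

The ideal $F^2$ has colength $4$ and annihilates $W$. So four elements of $W$ generate a submodule of length at most $16$. This bound is attained by $x^3,y^3,z^3,xyz$. Indeed, their products with $x,y,z$ are twelve distinct monomials, and these stay independent modulo $wy+q_1$ and $wz+q_2$.

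Hence the quadruples generating a submodule $U$ of length $16$ form a non-empty open subset of $W^4$. Each such $U$ corresponds to an ideal of $O$ of colength $10+27-16=21$. The fibres of the resulting morphism to $\Hilb^{21}X$ are open subsets of $U^4$. Its image is therefore a family of non-reduced subschemes of dimension
\[
4\cdot27-4\cdot16=44>2\cdot21,
\]
and $\Hilb^{21}X$ is reducible.
\end{proof}

\end{document}
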